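\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Sign}{\operatorname{Sign}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title{A short construction of the Meyer function\\ for a projective variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kuno's theorem that the signature cocycle of the family of
smooth curve sections of a smooth projective variety is the coboundary of a unique
rational 1-cochain. Over a closed surface, linear interpolation of the defining equations
gives a cobordism from the family to a product. The cochain can then be written down
directly, as the signature of a surface bundle divided by the degree of the discriminant.
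No analysis of singular fibers is needed, nor is the Hirzebruch signature theorem.
\end{abstract}

\section{Introduction}
Write $\Gamma_g$ for the mapping class group of a closed oriented surface $\Sigma_g$ of
genus $g\ge 0$. The signatures of $\Sigma_g$-bundles over a pair of pants define a
2-cocycle $\tau_g$ of $\Gamma_g$, due to W.\ Meyer \cite{Meyer}. A rational 1-cochain
cobounding $\tau_g$, or a pull back of it, is called a \textit{Meyer function}.

Meyer showed that $\Gamma_1$ and $\Gamma_2$ each carry exactly one such function, and that
$\Gamma_g$ carries none for $g\ge 3$. In higher genus one therefore looks at special
families of curves. Endo \cite{Endo} and Morifuji \cite{Mor} studied the hyperelliptic
case, and Kuno \cite{Ku1} the case of plane curves. These functions are used to localize
the signature of a fibered 4-manifold at finitely many fibers; see the survey \cite{Ku3}.

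\medskip
\noindent\textbf{The Meyer function for a projective variety.}
Fix a smooth irreducible complex projective variety $X\subset\mathbb{P}_N$ of dimension
$n$, where $N>n\ge 2$. Put $k=N-n+1$, and let $G=G_k(\mathbb{P}_N)$ be the Grassmannian of
$k$-planes. The planes that fail to be transverse to $X$ form the \textit{associated
subvariety} $D_X\subset G$, which for $n=2$ is the dual variety. Over
$U^X=G\setminus D_X$, the curves $X\cap W$ are the fibers of an oriented $\Sigma_g$-bundle
$$\mathcal{C}^X=\{(W,x)\in U^X\times X;\ x\in W\}\longrightarrow U^X.$$
We denote its monodromy by $\rho_X\colon\pi_1(U^X)\rightarrow\Gamma_g$. Our purpose is to
give a simpler proof of the main theorem of \cite{Ku2}.

\begin{thm}[Kuno; see Theorem \ref{thm:main}]
\label{thm:intro}
Exactly one function $\phi_X\colon\pi_1(U^X)\rightarrow\mathbb{Q}$ satisfies
$\delta\phi_X=\rho_X^*\tau_g$. Consequently the class $\rho_X^*[\tau_g]$ vanishes in
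$H^2(\pi_1(U^X);\mathbb{Q})$.
\end{thm}

The only case with content is that of a hypersurface $D_X$, say of degree $d$. A closed
surface mapping to $U^X$ is then null homologous in $G$, so the family over it has global
linear equations. Joining these equations to constant ones shows that the total space is
cobordant to a product, and so has signature zero. Moreover, $d$ copies of any loop in
$U^X$ bound a surface in $U^X$. The value of $\phi_X$ on the loop is $1/d$ times the
signature of the family over that surface.

\medskip
\noindent\textbf{Relation to earlier work.}
The proof in \cite{Ku2}, which generalizes \cite{Ku1}, lifts the problem to a Stiefel
manifold and pulls the family back to disks and 3-balls crossing the discriminant. To see
that these pull backs are manifolds, it stratifies the critical locus and computes the
tangent space of $D_X$ in coordinates (subsections 2.1--2.3 there). This produces a cochain
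on the fundamental group of a frame bundle over $U^X$, and a cohomological argument carries
the vanishing down to $\pi_1(U^X)$. Salter \cite{Sal} has also extended the arguments of
\cite{Ku1} to linear systems on surfaces, in order to study the kernel of the monodromy.

We keep Kuno's idea of combining a bounding 5-manifold with Novikov additivity. The exact
sequence in Lemma \ref{lem:hom} is the one he uses for uniqueness, and the vanishing of the
first Chern class on $U^X$ also appears in his proof. We make two changes. First, we obtain
the 5-manifold as the zero set of a generic section, in the manner of Pontryagin and Thom
\cite{Thom}. It is smooth by Sard's theorem, regardless of what its fibers look like.
Second, we define $\phi_X$ on $\pi_1(U^X)$ itself, so that no descent is required.

Another natural route is to identify $3[\tau_g]$ with the first MMM class by the Hirzebruch
signature theorem, and to compute that class by adjunction. For related calculations with
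universal hypersurfaces, see \cite{Hain,Aum}. That route also needs the facts about $U^X$
in section 2. The argument below dispenses with the signature theorem, and it yields the
cochain as well as the vanishing of the class.

\medskip
\noindent\textbf{Organization of the paper.}
Section 2 contains two lemmas on $D_X$ and its complement. Section 3 constructs the
cobordism and then proves existence and uniqueness. No result of \cite{Ku1,Ku2} is assumed.
We close this introduction with our conventions, which agree with those of \cite{Ku2}.

\medskip
\noindent\textbf{The signature cocycle.}
Let $P$ be the oriented sphere with three open disks removed. Choose generators
$\ell_1,\ell_2,\ell_3$ of $\pi_1(P)$ with $\ell_1\ell_2\ell_3=1$, each going
counterclockwise around one of the holes. Thus the oriented boundary of $P$ is
$-\ell_1-\ell_2-\ell_3$. Since $P$ retracts to a graph, for $h_1,h_2\in\Gamma_g$ there is
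an oriented $\Sigma_g$-bundle over $P$, unique up to isomorphism, with monodromy $h_i$
along $\ell_i$ for $i=1,2$. By definition, $\tau_g(h_1,h_2)$ is the signature of its total
space.

We use two standard properties of the signature of compact oriented 4-manifolds.
\begin{enumerate}
\item (Cobordism invariance \cite{Thom}.) Closed manifolds that are oriented cobordant have
the same signature.
\item (Novikov additivity \cite[Proposition 7.1]{AS}.) If $M_1$ and $M_2$ are glued by an
orientation reversing diffeomorphism of their boundaries, the result has signature
$\Sign(M_1)+\Sign(M_2)$.
\end{enumerate}

\noindent\textbf{Notations.}
Homology has integer coefficients. For a function $\phi$ on a group we put
$\delta\phi(\alpha,\beta)=\phi(\alpha)+\phi(\beta)-\phi(\alpha\beta)$.
A \textit{surface in $U^X$} is a compact oriented surface $B$ together with a smooth map
$f\colon B\rightarrow U^X$. For such a surface we write
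$$s(B)=\Sign(f^*\mathcal{C}^X).$$
This integer depends only on the homotopy class of $f$, and $s(-B)=-s(B)$, where the minus
sign denotes the opposite orientation. We always take $f$ to be constant in the normal
direction on a collar of $\partial B$, so that surfaces in $U^X$ can be glued smoothly.

\section{Preliminaries on the associated subvariety}
Recall that the Grassmannian $G$ is simply connected and that $H_2(G)\cong\mathbb{Z}$ is
generated by a line.

\subsection{Irreducibility of $D_X$}
The following argument is classical for dual varieties; compare \cite{La,GKZ}.

\begin{lem}
\label{lem:irr}
The set $D_X$ is an irreducible closed subvariety of $G$, and $D_X\neq G$.
\end{lem}

\begin{proof}
A plane $W$ lies in $D_X$ if and only if some hyperplane $H\supset W$ is tangent to $X$ at
some point $x\in X\cap W$. Hence $D_X$ is the image of the projective variety
$$\{(x,H,W);\ x\in X,\ x\in W\subset H,\ T_xX\subset T_xH\}.$$
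Choosing $x$, then $H$, then $W$ exhibits this variety as a Grassmannian bundle over a
$\mathbb{P}_{N-n-1}$-bundle over $X$. It is therefore irreducible, and its image is closed
and irreducible. Bertini's theorem gives $D_X\neq G$.
\end{proof}

\subsection{Homology of $U^X$ when $D_X$ is a hypersurface}
Suppose that $D_X$ has codimension one. Its \textit{degree} $d$ is its intersection number
with a line. The class $[D_X]$ is non-zero in the rational homology of $G$, because $D_X$
has positive volume for a K\"ahler form. By Poincar\'e duality $d\neq 0$, and so $d\ge 1$.

\begin{lem}
\label{lem:hom}
The map $H_2(U^X)\rightarrow H_2(G)$ is zero, and $H_1(U^X)\cong\mathbb{Z}/d\mathbb{Z}$.
\end{lem}

\begin{proof}
Consider the exact sequence
$$H_2(U^X)\rightarrow H_2(G)\stackrel{j}{\rightarrow}H_2(G,U^X)\rightarrow H_1(U^X)
\rightarrow H_1(G)=0.$$
Put $m=\dim_{\mathbb{C}}G$. Poincar\'e--Lefschetz duality \cite[Chapter VI, \S 8]{Bre}
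gives $H_2(G,U^X)\cong H^{2m-2}(D_X)$. Since $D_X$ is irreducible, evaluation on $[D_X]$
identifies this group with $\mathbb{Z}$, and $j$ becomes the intersection number with
$D_X$. Thus $j$ is multiplication by $d$ on $\mathbb{Z}$. It is injective, with cokernel
$\mathbb{Z}/d\mathbb{Z}$.
\end{proof}

\section{Construction of the Meyer function}

\subsection{Main theorem}
We prove Theorem \ref{thm:intro} together with a formula for $\phi_X$.

\begin{thm}
\label{thm:main}
Exactly one function $\phi_X\colon\pi_1(U^X)\rightarrow\mathbb{Q}$ satisfies
$\delta\phi_X=\rho_X^*\tau_g$. If $D_X$ is a hypersurface of degree $d$, then
\begin{equation}
\label{eq:phi}
\phi_X(\alpha)=\frac{1}{d}\,s(B_\alpha),
\end{equation}
where $B_\alpha$ is any surface in $U^X$ whose oriented boundary consists of $d$ copies of
a loop representing $\alpha^{-1}$.
\end{thm}

If $D_X$ has codimension at least two, then $U^X$ is simply connected by general position.
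The equation $\delta\phi_X=\rho_X^*\tau_g$ reduces to $\phi_X(1)=\tau_g(1,1)$, and the
theorem holds. For the rest of this section we assume that $D_X$ is a hypersurface of
degree $d$.

\subsection{Families over a closed surface}

\begin{prop}
\label{prop:closed}
Every closed surface $f\colon B\rightarrow U^X$ has $s(B)=0$.
\end{prop}

\begin{proof}
We may assume that $B$ is connected. Put $r=n-1$ and
$V=\Hom(\mathbb{C}^{N+1},\mathbb{C}^r)$. Let $Q$ be the tautological quotient bundle on
$G$, which has rank $r$. By Lemma \ref{lem:hom},
$\langle c_1(f^*Q),[B]\rangle=\langle c_1(Q),f_*[B]\rangle=0$. Smooth complex vector
bundles on $B$ are classified by rank and degree, so $f^*Q$ is trivial. A trivialization
gives a smooth map $A\colon B\rightarrow V$ with
$$f(b)=\mathbb{P}(\ker A(b))\quad\text{for all } b\in B.$$

Regard each $x\in X$ as a line in $\mathbb{C}^{N+1}$, and let
$E=\mathcal{O}_X(1)^{\oplus r}$ be the bundle on $X$ with fibers
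$E_x=\Hom(x,\mathbb{C}^r)$. The section $x\mapsto A(b)|_x$ of $E$ vanishes exactly on
$X\cap f(b)$. It is transverse to the zero section because $f(b)$ is transverse to $X$.

Fix $b_0\in B$ and put $C=X\cap f(b_0)$. For $R\in V$, define a section of the pull back
of $E$ to $[0,1]\times B\times X$ by
$$\sigma_R(t,b,x)=\bigl(tA(b)+(1-t)A(b_0)+t(1-t)R\bigr)\big|_x.$$
At $t=0$ and $t=1$ it is transverse to the zero section, already in the direction of $X$.
For $0<t<1$, the map $R\mapsto\sigma_R(t,b,x)$ is an affine surjection from $V$ onto $E_x$.
By the parametric form of Sard's theorem \cite[Chapter 2, \S 3]{GP}, the section $\sigma_R$
is therefore transverse to the zero section for almost every $R$.

For such an $R$, the zero set of $\sigma_R$ is a compact manifold of dimension
$3+2n-2r=5$. It is oriented, since $[0,1]\times B\times X$ and $E$ are. Its boundary
consists of $f^*\mathcal{C}^X$ at $t=1$ and $-(B\times C)$ at $t=0$. Hence
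$s(B)=\Sign(B\times C)$. This is zero, because $B$, and with it $B\times C$, has an
orientation reversing diffeomorphism.
\end{proof}

\subsection{Existence}
For each $\alpha\in\pi_1(U^X)$ choose a smooth loop $\gamma_\alpha$ representing it. By
Lemma \ref{lem:hom}, $\alpha^d$ is a product of commutators, say $h$ of them. Consequently
there is a surface $B_\alpha$ in $U^X$, of genus $h$ and with $d$ boundary circles, such
that
$$\partial B_\alpha=-d\,\gamma_\alpha.$$
Choose one such surface for each $\alpha$, and define $\phi_X$ by (\ref{eq:phi}).

Given $\alpha,\beta\in\pi_1(U^X)$, map the pair of pants $P$ to $U^X$ so that
$\ell_1\mapsto\alpha$ and $\ell_2\mapsto\beta$. After a homotopy we have
$$\partial P=-\gamma_\alpha-\gamma_\beta+\gamma_{\alpha\beta},$$
and $s(P)=\tau_g(\rho_X(\alpha),\rho_X(\beta))$ by the definition of $\tau_g$. The disjoint
union $B_\alpha\sqcup B_\beta\sqcup(-B_{\alpha\beta})$ has the same boundary as $d$ copies
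of $P$. Gluing it to $d$ copies of $-P$ therefore gives a closed surface in $U^X$. Novikov
additivity and Proposition \ref{prop:closed} yield
$$s(B_\alpha)+s(B_\beta)-s(B_{\alpha\beta})-d\,\tau_g(\rho_X(\alpha),\rho_X(\beta))=0.$$
Dividing by $d$, we obtain $\delta\phi_X=\rho_X^*\tau_g$.

\subsection{Uniqueness}
The difference of two solutions has zero coboundary, so it is a homomorphism
$\pi_1(U^X)\rightarrow\mathbb{Q}$. It factors through the finite group $H_1(U^X)$, and
hence vanishes. In particular the function constructed above does not depend on the choice
of the loops $\gamma_\alpha$ or the surfaces $B_\alpha$. This completes the proof of
Theorem \ref{thm:main}.\qed

\vspace{0.5cm}
\noindent\textbf{Final remarks.}
Formula (\ref{eq:phi}) shows that $d\,\phi_X$ is integer valued, so
$d\,\rho_X^*[\tau_g]=0$ already in $H^2(\pi_1(U^X);\mathbb{Z})$. When $\alpha$ is a lasso,
that is, a loop going once around $D_X$ near a smooth point, one may take for $B_\alpha$ a
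generic line of $G$ with small disks around its $d$ points on $D_X$ removed. This is the
surface used for the computations in subsection 3.5 of \cite{Ku2}.

The proof does not depend on the fibers being curves. For planes of codimension $r$ with
$1\le r<n$ and $n-r$ odd, the signature of the family over a pair of pants again defines a
2-cocycle on the fundamental group of the space of planes transverse to $X$ (compare
\cite[subsection 2.2]{Ku3}). The same argument, with the dimensions adjusted, shows that it
is the coboundary of a unique rational 1-cochain.

\begin{thebibliography}{99}
\bibitem{AS} M.\ F.\ Atiyah and I.\ M.\ Singer, The index of elliptic operators III,
Ann.\ of Math.\ \textbf{87} (1968), 546--604.
\bibitem{Aum} A.\ Aumonier, Scanning the moduli of smooth hypersurfaces, arXiv:2311.07560.
\bibitem{Bre} G.\ E.\ Bredon, \textit{Topology and Geometry}, Graduate Texts in
Mathematics 139, Springer, 1993.
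\bibitem{Endo} H.\ Endo, Meyer's signature cocycle and hyperelliptic fibrations,
Math.\ Ann.\ \textbf{316} (2000), 237--257.
\bibitem{GKZ} I.\ M.\ Gelfand, M.\ M.\ Kapranov and A.\ V.\ Zelevinsky,
\textit{Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, 1994.
\bibitem{GP} V.\ Guillemin and A.\ Pollack, \textit{Differential Topology},
Prentice-Hall, 1974.
\bibitem{Hain} R.\ Hain, Mapping class groups of simply connected K\"ahler manifolds,
arXiv:2304.01410.
\bibitem{Ku1} Y.\ Kuno, The mapping class group and the Meyer function for plane curves,
Math.\ Ann.\ \textbf{342} (2008), 923--949.
\bibitem{Ku2} Y.\ Kuno, The Meyer functions for projective varieties and their application
to local signatures for fibered 4-manifolds, Algebr.\ Geom.\ Topol.\ \textbf{11} (2011),
145--195. Subsection numbers refer to arXiv:0911.4607.
\bibitem{Ku3} Y.\ Kuno, Meyer functions and the signatures of fibered 4-manifolds,
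arXiv:1204.1701.
\bibitem{La} K.\ Lamotke, The topology of complex projective varieties after
S.\ Lefschetz, Topology \textbf{20} (1981), 15--51.
\bibitem{Meyer} W.\ Meyer, Die Signatur von Fl\"achenb\"undeln,
Math.\ Ann.\ \textbf{201} (1973), 239--264.
\bibitem{Mor} T.\ Morifuji, On Meyer's function of hyperelliptic mapping class groups,
J.\ Math.\ Soc.\ Japan \textbf{55} (2003), 117--129.
\bibitem{Sal} N.\ Salter, Topological monodromy kernels for fundamental groups of
discriminant complements, arXiv:2410.05195.
\bibitem{Thom} R.\ Thom, Quelques propri\'et\'es globales des vari\'et\'es
diff\'erentiables, Comment.\ Math.\ Helv.\ \textbf{28} (1954), 17--86.
\end{thebibliography}

\end{document}
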